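\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Divergent products by averaging]{Divergent products of three projections by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kopeck\'a and Paszkiewicz proved that every infinite dimensional Hilbert space carries three orthogonal projections which, applied in a suitable order, take any given nonzero vector along a sequence with no norm limit. We give a short self-contained proof. The projections come from one averaging formula, and their parameters from two orderings of the natural numbers.
\end{abstract}

\maketitle

\section*{Introduction}

Consider closed subspaces $X_1,\dots,X_m$ of a Hilbert space $H$, and write $X_i$ for the corresponding orthogonal projections as well. A point $z_0\in H$ and indices $k_1,k_2,\dots\in\{1,\dots,m\}$ determine an \emph{orbit}
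\[
z_n=X_{k_n}z_{n-1},\qquad n=1,2,\dots.
\]
We say that the orbit \emph{diverges} if it has no limit in norm.

Amemiya and Ando \cite{AA} showed that every orbit has a weak limit, and asked whether an orbit can diverge. It cannot if $m=2$ (von Neumann \cite{N}), if $\dim H<\infty$ (Pr\'ager \cite{Pr}), or if the indices are periodic (Halperin \cite{Ha}) or quasiperiodic (Sakai \cite{S}).

Paszkiewicz \cite{P} found the first divergent orbit, with five subspaces, and Kopeck\'a and M\"uller \cite{KM} gave one with three. Kopeck\'a and Paszkiewicz \cite{KP} simplified the latter example. They went on to prove that every infinite dimensional $H$ has three closed subspaces for which \emph{every} nonzero point has a divergent orbit. This is the result proved here, as Theorem~\ref{main}. The proof in \cite{KP} is the simplest complete one we know of; the later papers \cite{G,Ko} use its construction.

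In \cite{KP} the orbit follows quarter circles joining consecutive vectors of an orthonormal sequence. For each quarter circle, projections onto lines are approximated through von Neumann's theorem, using a chain of perturbed subspaces. The chain is then approximated by iterating two nearly equal projections. Finally the pieces are glued together, with two of the three subspaces exchanging roles from piece to piece, and the errors are controlled by counting letters in words.

We keep the quarter circles but need no chains, no perturbation of words and no gluing. Three subspaces $W,X,Y$ are defined at once, so that on $W$ we have the exact formula
\[
W(XY)^s=\sum_{j=1}^\infty p_j\Bigl(I-\frac{G_j}{s_j}\Bigr)^s .
\]
Here $G_j$ is the rank one projection onto the direction to be removed in the $j$-th step along the path. The numbers $p_j$ and $s_j$ are chosen so that, for $s=s_n$, only the $n$-th term has a noticeable effect at the $n$-th step. A power of this operator therefore performs that step. The argument uses only basic Hilbert space geometry, and none of the theorems quoted above.

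Several ingredients come from earlier work. Small steps along quarter circles, and widely separated rates of decay for $(XY)^s$, go back to \cite{P}, which was influenced by Hundal's example \cite{H}. Closest to our example is the preprint \cite{P2} of Paszkiewicz, which derives a three-subspace example from a lemma (Lemma~2.1 there) stated without proof. Its product has the same shape as ours, one of its subspaces contains another, and it interchanges consecutive blocks as our first ordering does. Our Lemma~\ref{average} combines two standard devices, dilation to a projection \cite{Hal} and averaging in a product space \cite{Pi}. The invariant subspace argument leading from one point to all points is that of \cite[Lemma~3.4]{KP}, and is repeated in full. What is new is the use of the averaging formula, together with the choice of parameters in Lemma~\ref{weights}, in place of the earlier layers of approximation.

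Section~\ref{averages} contains the formula and the choice of parameters. Section~\ref{one} produces one divergent orbit, and Section~\ref{all} produces one for every nonzero point.

\bigskip

{\bf Notation.} The scalar field $\FF$ is either $\mathbb R$ or $\mathbb C$, and $\NN=\{1,2,\dots\}$. We write $e_0,e_1,\dots$ for the standard basis of $\ell_2$, and $I$ for the identity operator. Direct sums are orthogonal Hilbert sums. We split $\NN$ into the blocks
\[
D_k=\{2^k,\dots,2^{k+1}-1\},\qquad k=0,1,2,\dots.
\]
Two distinct numbers $j,n\in\NN$ are \emph{neighbours}, written $j\sim n$, if they lie in the same block or in consecutive blocks.

\section{Three projections can form averages}\label{averages}

Two projections suffice to apply countably many operators, each to its own copy of a vector. A third projection averages the results.

\begin{lemma}\label{average}
For $j\in\NN$ let $g_j\in\ell_2$ be a unit vector, $G_jx=\langle x,g_j\rangle g_j$, $s_j\in\NN$ and $p_j>0$, where $\sum_jp_j=1$. For $s\in\NN$ define the contraction
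\begin{equation}\label{As}
A_s=\sum_jp_j\Bigl(I-\frac{G_j}{s_j}\Bigr)^s
=I-\sum_jp_j\Bigl(1-\Bigl(1-\frac1{s_j}\Bigr)^s\Bigr)G_j .
\end{equation}
There are a separable Hilbert space $H_0$, closed subspaces $W\subset X$ and $Y$ of $H_0$, and a linear isometry $J$ of $\ell_2$ onto $W$ such that
\[
W(XY)^sJ=JA_s\qquad\text{for all }s\in\NN.
\]
\end{lemma}

\begin{proof}
Let $H_0=\bigoplus_{j\in\NN}(\ell_2\oplus\FF)$. Let $X$ be the direct sum of the subspaces $\ell_2\oplus\{0\}$, and $Y$ the direct sum of the hyperplanes orthogonal to the unit vectors
\[
\nu_j=\bigl(s_j^{-1/2}g_j,\ (1-1/s_j)^{1/2}\bigr).
\]
In the $j$-th summand, $Y(x,0)=(x,0)-s_j^{-1/2}\langle x,g_j\rangle\nu_j$, and so
\[
XY(x,0)=\bigl((I-G_j/s_j)x,\,0\bigr).
\]
Put $Jx=\bigl((\sqrt{p_j}\,x,0)\bigr)_j$. This is an isometry into $X$ with adjoint $J^*\bigl((x_j,t_j)\bigr)_j=\sum_j\sqrt{p_j}\,x_j$. Hence $J^*(XY)^sJ=A_s$. It remains to note that the projection onto the range $W$ of $J$ is $JJ^*$.
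\end{proof}

The coefficient of $G_j$ in (\ref{As}) at $s=s_n$ is
\[
c_{jn}=p_j\bigl(1-(1-1/s_j)^{s_n}\bigr).
\]
It is small if $p_j$ is small, and also if $s_j$ is much larger than $s_n$. We now arrange that one of these two things happens whenever $j$ is a neighbour of $n$.

\begin{lemma}\label{weights}
There are $p_j>0$ with $\sum_jp_j=1$, and $s_j\in\NN$, such that for every $n\in\NN$,
\[
p_n/2\le c_{nn}\le 1\qquad\text{and}\qquad\sum_{j\sim n}c_{jn}\le4^{-n}p_n .
\]
\end{lemma}

\begin{proof}
List the natural numbers in two ways:
\begin{align*}
&D_1,D_0,\ D_3,D_2,\ D_5,D_4,\ \dots&&\text{with each block increasing,}\\
&D_0,\ D_2,D_1,\ D_4,D_3,\ \dots&&\text{with each block decreasing.}
\end{align*}
In either list each number has finitely many predecessors. Any two neighbours appear in opposite orders in the two lists.

Going along the first list, choose $p_j>0$ so small that
\[
p_j\le2^{-j}4^{-n}p_n\quad\text{whenever $n$ precedes $j$ in the first list.}
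\]
This list starts with $2$, so $p_j\le2^{-j}p_2$ for $j\ne2$. We can thus rescale the $p_j$ to have sum $1$, which preserves the inequalities. Then, going along the second list, choose $s_j\in\NN$ so large that
\[
s_n/s_j\le2^{-j}4^{-n}p_n\quad\text{whenever $n$ precedes $j$ in the second list.}
\]

If $j\sim n$, then $n$ precedes $j$ in one of the lists. By Bernoulli's inequality,
\[
0\le c_{jn}\le\min\{p_j,\ s_n/s_j\}\le2^{-j}4^{-n}p_n ,
\]
and we sum over $j\sim n$. The bounds on $c_{nn}$ follow from $0\le(1-1/s_n)^{s_n}\le1/2$.
\end{proof}

\section{One orbit can diverge}\label{one}

Divide the quarter circle from $e_k$ to $e_{k+1}$ into $2^k$ equal arcs, and number all the division points consecutively. That is, for $n=2^k+i\in D_k$ put
\[
\theta_n=\frac{\pi}{2^{k+1}}<\frac\pi n,\qquad h_n=e_k\cos i\theta_n+e_{k+1}\sin i\theta_n .
\]
In particular $h_{2^k}=e_k$. For $n\in D_k$, the unit vectors $h_n$ and $h_{n+1}$ lie in the plane $E_k$ spanned by $e_k$ and $e_{k+1}$, and the angle between them is $\theta_n$. Hence there is a unit vector $g_n\in E_k$ with
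\begin{equation}\label{step}
h_n=h_{n+1}\cos\theta_n+g_n\sin\theta_n,\qquad g_n\perp h_{n+1}.
\end{equation}

Let $A_s$ be given by (\ref{As}), with these $g_j$ and with $p_j,s_j$ from Lemma~\ref{weights}. A suitable power of $A_{s_n}$ nearly fixes $h_{n+1}$ and nearly annihilates $g_n$. It therefore moves $h_n$ close to $h_{n+1}$.

\begin{lemma}\label{move}
For $n\in\NN$ and $r_n=\lceil2^n/p_n\rceil$ we have
\[
\|A_{s_n}^{r_n}h_n-h_{n+1}\|\le\frac6{2^n}+\frac5{n^2}.
\]
\end{lemma}

\begin{proof}
Let $n\in D_k$, and write $A=A_{s_n}$, $c=c_{nn}$ and $r=r_n$. Note that $2^n\le rp_n\le2^{n+1}$.

If $j$ is neither $n$ nor a neighbour of $n$, then $g_j\perp E_k$. So (\ref{As}) and Lemma~\ref{weights} give $\|Ax-(x-cG_nx)\|\le4^{-n}p_n$ for all unit vectors $x\in E_k$. In particular,
\[
\|Ah_{n+1}-h_{n+1}\|\le4^{-n}p_n,\qquad\|Ag_n-(1-c)g_n\|\le4^{-n}p_n .
\]
Since $A$ is a contraction, factoring $A-\mu I$ out of $A^r-\mu^rI$ shows that $\|A^rx-\mu^rx\|\le r\|Ax-\mu x\|$ for $0\le\mu\le1$. Moreover,
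\[
r4^{-n}p_n\le2\cdot2^{-n}\qquad\text{and}\qquad(1-c)^r\le\frac1{rc}\le\frac2{rp_n}\le2\cdot2^{-n}.
\]
Therefore
\[
\|A^rh_{n+1}-h_{n+1}\|\le2\cdot2^{-n},\qquad\|A^rg_n\|\le4\cdot2^{-n}.
\]
By (\ref{step}), $\|A^rh_n-h_{n+1}\|\le6\cdot2^{-n}+(1-\cos\theta_n)$. Finally, $1-\cos\theta_n\le\theta_n^2/2\le5/n^2$.
\end{proof}

These errors are summable, so the steps can be performed one after another.

\begin{theorem}\label{onepoint}
There are closed subspaces $W\subset X$ and $Y$ of a separable Hilbert space $H_0$ which admit a divergent orbit.
\end{theorem}

\begin{proof}
Put $x_{16}=h_{16}$ and $x_{n+1}=A_{s_n}^{r_n}x_n$ for $n\ge16$. As each $A_s$ is a contraction, Lemma~\ref{move} and induction give
\[
\|x_n-h_n\|\le\sum_{j\ge16}\Bigl(\frac6{2^j}+\frac5{j^2}\Bigr)\le\frac6{2^{15}}+\frac13<\frac12 .
\]
Thus $\|x_{2^k}-e_k\|<1/2$ for all $k\ge4$, and $\|x_{2^k}-x_{2^l}\|>\sqrt2-1$ for distinct $k,l\ge4$. Take $H_0,W,X,Y,J$ from Lemma~\ref{average}. Then
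\[
Jx_{n+1}=\bigl(W(XY)^{s_n}\bigr)^{r_n}Jx_n ,
\]
so $\{Jx_n\}$ is a subsequence of an orbit of $Jh_{16}$. It is not Cauchy, and hence this orbit diverges.
\end{proof}

\begin{remark}
The additional assertions of \cite[Theorem~2.6]{KP} also hold for this example, although we do not need them. If $Jx\in Y$, then $x$ is orthogonal to all $g_j$. Since $g_{2^{k+1}-1}=e_k$, it follows that $W\cap Y=\{0\}$. The norms along the orbit decrease and stay above $1/2$. By \cite{AA}, an orbit which uses each projection infinitely often converges weakly to the projection of its starting point onto the intersection of the subspaces, so our orbit is weakly null. Lastly, $H_0$ embeds isometrically into any infinite dimensional Hilbert space, with $Jh_{16}$ sent to any prescribed unit vector, and the sequence of indices stays the same.
\end{remark}

\section{Every nonzero point can have a divergent orbit}\label{all}

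Following Kopeck\'a and Paszkiewicz, we discard the points all of whose orbits converge. We then fill the given space with copies of what remains.

\begin{theorem}\label{main}
Let $H$ be a real or complex Hilbert space of any infinite dimension. There are closed subspaces $X_1,X_2,X_3$ of $H$ such that each $z_0\in H\setminus\{0\}$ admits indices $k_1,k_2,\dots\in\{1,2,3\}$ for which the sequence $z_n=X_{k_n}z_{n-1}$ has no limit in norm. One can have $X_1\subset X_2$.
\end{theorem}

\begin{proof}
Let $P_1,P_2,P_3$ be the projections $W,X,Y$ of Theorem~\ref{onepoint}. Let $Z$ be the set of points of $H_0$ all of whose orbits converge in norm. It is a linear subspace, and $Z\ne H_0$. It is closed: if $T_n=P_{k_n}\cdots P_{k_1}$, then
\[
\|T_nz-T_mz\|\le2\|z-y\|+\|T_ny-T_my\|,
\]
so $\{T_nz\}$ is Cauchy whenever $z$ can be approximated by points $y\in Z$. Also $P_iZ\subset Z$, because an orbit of $P_iz$ is the tail of an orbit of $z$.

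The $P_i$ are self-adjoint, so they leave $L=Z^\perp\ne\{0\}$ invariant and restrict to orthogonal projections on $L$. Every nonzero point of $L$ lies outside $Z$ and thus has a divergent orbit.

Let $\Gamma$ be an orthonormal basis of $H$. Since $\Gamma$ is infinite and $L$ is separable and nonzero, $\bigoplus_{\gamma\in\Gamma}L$ has the same Hilbert dimension as $H$. We identify the two spaces and put $X_i=\bigoplus_{\gamma\in\Gamma}P_i|_L$. Then $X_1\subset X_2$. Given $z_0\ne0$, pick a nonzero coordinate of $z_0$, and indices for which the orbit of this coordinate diverges in $L$. The $X_i$ act coordinatewise, so the orbit of $z_0$ with the same indices diverges too.
\end{proof}

\end{document}
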